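\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\sm}{\mathbin{\widehat{\#}}}
\newcommand{\om}{\omega_{\max}}
\DeclareMathOperator{\ad}{ad}

\title[Completions of the algebra of analytic functionals]{A short proof of the smash product decomposition for completions of the algebra of analytic functionals on a complex Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic smash product, complex Lie group, analytic functional, submultiplicative weight, exponential distortion, Arens--Michael envelope, Banach PI-algebra}

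\begin{document}

\begin{abstract}
Aristov decomposed a family of completions of the algebra of analytic functionals on a connected linear complex Lie group into iterated analytic smash products. The family includes the Arens--Michael envelope and the envelope with respect to Banach PI-algebras. We give a short self-contained proof of his theorem. The maximal weight is estimated one coordinate at a time, using two scaling arguments in nilpotent groups. The envelopes are identified without the theorem on the distortion of the exponential radical and without the Braun--Kemer--Razmyslov theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Group algebras turn semidirect products into smash products. So does Litvinov's convolution algebra $\A(G)$ of analytic functionals on a complex Lie group \cite{Li}, if one uses the analytic smash product of Pirkovskii \cite{Pi}. Whether a completion of $\A(G)$ inherits such a decomposition depends on growth estimates. Let $G$ be connected and linear, with exponential radical $E$ and nilpotent radical $N$. We are concerned with the following completions.

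(1) The Arens--Michael envelope $\widehat\A(G)$, which is defined by all continuous submultiplicative seminorms. Akbarov \cite{Ak} related it to submultiplicative weights on $G$.

(2) The envelope $\widehat\A(G)^{\mathrm{PI}}$, introduced in \cite{ArS}. Here one keeps only the seminorms whose Banach completions satisfy a polynomial identity.

(3) The algebras $\A_{\om^\infty}(G)$, where $\om$ is the maximal weight exponentially distorted on a normal integral subgroup $N'$ with $E\subset N'\subset N$.

Aristov \cite[Theorems 6.1 and 6.3--6.6]{ArS} proved that each algebra in (3) is an iterated analytic smash product of algebras of power series in one variable and of the envelope $\widehat\A(L)$ for a reductive subgroup $L$. He also proved that (1) and (2) are the cases $N'=E$ and $N'=N$. These results are Theorems \ref{main} and \ref{extreme} below. They were later applied to homological epimorphisms \cite{ArU,ArH}.

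The only proof known to us is the original one, which draws on several papers. The weight $\om$ is first estimated globally, in a chart $\exp(\eta)\exp(\xi)\,l$ \cite{ArL}, by a method from \cite{Co,ArE}. The estimate is then refined using the description of word length on nilpotent groups in coordinates of the second kind \cite{ArN}. The case $N'=E$ needs the theorem that $E$ is exponentially distorted in $G$ \cite{Co}. The case $N'=N$ needs the criterion in \cite{ArP}, whose proof uses the Braun--Kemer--Razmyslov theorem, theorems of Bahturin, Regev and Turovskii, and generalized scalar operators.

None of these results is assumed here. The main change is that we never estimate $\om$ globally. We work in a semidirect product $G_{i-1}\rtimes F_i$ and estimate only the \emph{last} coordinate, which is a homomorphism and therefore easy to read off. Submultiplicativity then lets us delete that coordinate and proceed by induction. The only geometry required is contained in two short lemmas, both proved by scaling. For the envelopes it is enough to know which elements of the Lie algebra become nilpotent in a Banach algebra. This is decided by an eigenvalue argument for $E$ and by a dimension count for $N$. Apart from textbook Lie theory and functional analysis, we use only Kaplansky's theorem on primitive PI-algebras.

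Several ingredients are borrowed. The comparison weight \eqref{omega0} is essentially the one in \cite{ArL}, and the use of a Cartan subalgebra comes from \cite{Co,ArE}. Lemmas \ref{upper} and \ref{lower} are special cases of Guivarc'h's estimates \cite{Gu}, and dilations are a standard tool for such estimates; see \cite{Br}. The statements in \S\,\ref{s:smash} and \S\,\ref{s:univ} are known. We prove them in full and indicate their sources as we go.

In \S\,\ref{s:smash} the problem is reduced to an estimate for a weight, and in \S\,\ref{s:weight} this estimate is proved. The two envelopes are identified in \S\,\ref{s:univ}. The decomposition theorems are stated and deduced in \S\,\ref{s:main}.

\section{Weighted completions and analytic smash products}\label{s:smash}

In this section we show that a factorization of a weight gives a smash product, and we compute the one-dimensional factors.

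Algebras are complex and unital. The symbol $\ptn$ denotes the complete projective tensor product. An \emph{Arens--Michael algebra} is a complete locally convex algebra whose topology is given by submultiplicative seminorms. For functions with values in $[1,\infty)$ we write $\upsilon\preceq\upsilon'$ if $\upsilon\le C(\upsilon')^k$ for some $C>0$ and $k\in\mathbb N$. We write $\upsilon\simeq\upsilon'$ if also $\upsilon'\preceq\upsilon$. Note that $\upsilon_1\preceq\upsilon$ and $\upsilon_2\preceq\upsilon$ imply $\upsilon_1\upsilon_2\preceq\upsilon$.

\subsection*{Completions of spaces of analytic functionals}
For a complex manifold $M$, let $\A(M)$ be the strong dual of the nuclear Fr\'echet space $\cO(M)$ of holomorphic functions. By reflexivity, the dual of $\A(M)$ is $\cO(M)$, so the evaluations $\delta_x$ span a dense subspace. A holomorphic map $\varphi$ induces a continuous linear map $\varphi_*\colon\delta_x\mapsto\delta_{\varphi(x)}$. Also $\A(M\times M')=\A(M)\ptn\A(M')$, with $\delta_{(x,y)}=\delta_x\otimes\delta_y$; see \cite[Chapters 50, 51]{Tr}.

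For a locally bounded function $\upsilon\colon M\to[1,\infty)$ put
\[
\|a\|_\upsilon=\sup\{|\langle a,f\rangle| : f\in\cO(M),\ |f|\le\upsilon\}.
\]
This seminorm is continuous, since the supremum is over a bounded subset of $\cO(M)$, and $\|\delta_x\|_\upsilon\le\upsilon(x)$. By the bipolar theorem, it is the Minkowski functional of the closed absolutely convex hull of the elements $\upsilon(x)^{-1}\delta_x$, which is the definition used in \cite{ArS}. Let $\A_{\upsilon^\infty}(M)$ be the Hausdorff completion of $\A(M)$ with respect to the seminorms $\|\cdot\|_{\upsilon^j}$, $j\in\mathbb N$. For the next lemma compare \cite{Ak} and \cite[Proposition 5.5]{ArE}.

\begin{lm}\label{functor}
Let $\upsilon$ and $\upsilon'$ be such functions on $M$ and $M'$, and put $(\upsilon\times\upsilon')(x,y)=\upsilon(x)\upsilon'(y)$.

\emph{(A)} If a continuous seminorm $\nu$ on $\A(M)$ satisfies $\nu(\delta_x)\le C\upsilon(x)$ for all $x$, then $\nu\le C\|\cdot\|_\upsilon$.

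\emph{(B)} A holomorphic map $\varphi\colon M\to M'$ with $\upsilon'\circ\varphi\preceq\upsilon$ induces a continuous linear map $\A_{\upsilon^\infty}(M)\to\A_{(\upsilon')^\infty}(M')$. In particular, equivalent functions give the same completion.

\emph{(C)} The seminorm $\|\cdot\|_{\upsilon\times\upsilon'}$ is the projective tensor product of $\|\cdot\|_\upsilon$ and $\|\cdot\|_{\upsilon'}$. Hence
$\A_{(\upsilon\times\upsilon')^\infty}(M\times M')=\A_{\upsilon^\infty}(M)\ptn\A_{(\upsilon')^\infty}(M')$.
\end{lm}

\begin{proof}
(A) A linear functional dominated by $\nu$ is a holomorphic function $f$ with $|f|\le C\upsilon$. Apply the Hahn--Banach theorem.

(B) If $\upsilon'\circ\varphi\le C\upsilon^k$, then $\|\varphi_*a\|_{(\upsilon')^j}\le C^j\|a\|_{\upsilon^{kj}}$ by (A).

(C) The projective seminorm is at most $\|\cdot\|_{\upsilon\times\upsilon'}$ by (A). Applying (A) in each variable in turn gives $\|a\otimes a'\|_{\upsilon\times\upsilon'}\le\|a\|_\upsilon\|a'\|_{\upsilon'}$, which yields the opposite inequality. Using this for all powers of $\upsilon$ and $\upsilon'$, we see that the two spaces are completions of $\A(M)\otimes\A(M')$ with respect to the same seminorms.
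\end{proof}

\subsection*{Weights and semidirect products}
Let $A$ and $H$ be Hopf $\ptn$-algebras, with $H$ cocommutative. Suppose that $A$ is an \emph{$H$-module bialgebra}. This means that $H$ acts continuously on $A$ and that the product, unit, coproduct and counit of $A$ are $H$-module maps. The \emph{analytic smash product} $A\sm H$ is the coalgebra $A\ptn H$ with the product given in Sweedler notation by
\[
(a\otimes h)(a'\otimes h')=\sum a\,(h_{(1)}\cdot a')\otimes h_{(2)}h'.
\]
For Arens--Michael algebras $A$ and $H$, the Arens--Michael envelope of $A\sm H$ is denoted by $A\mathbin{\#_{\mathsf{AM}}}H$. The two products thus coincide whenever $A\sm H$ is an Arens--Michael algebra.

A \emph{weight} on a complex Lie group $K$ is a locally bounded function $\omega\colon K\to[1,\infty)$ with $\omega(gh)\le\omega(g)\omega(h)$. (Values in $(0,1)$ are allowed in \cite{ArS}. Passing to $\max(1,\omega)$ shows that this does not affect the maximal weights studied below.) Restrictions of $\omega$ to subgroups are also denoted by $\omega$. The next proposition corresponds to \cite[Theorems 2.1 and 3.8]{ArS}.

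\begin{pr}\label{smash}
Let $\omega$ be a weight on $K$ with $\omega(g^{-1})\preceq\omega(g)$.

\emph{(A)} $\A_{\omega^\infty}(K)$ is a cocommutative Hopf $\ptn$-algebra, and the seminorms $\|\cdot\|_{\omega^j}$ are submultiplicative.

\emph{(B)} Suppose that $K=K_1\rtimes K_2$ and $\omega(gf)\simeq\omega(g)\omega(f)$ for $g\in K_1$, $f\in K_2$. Then conjugation makes $\A_{\omega^\infty}(K_1)$ a module bialgebra over $\A_{\omega^\infty}(K_2)$, and $\delta_g\otimes\delta_f\mapsto\delta_{gf}$ extends to isomorphisms of Hopf $\ptn$-algebras
\[
\A(K_1)\sm\A(K_2)\cong\A(K),\qquad
\A_{\omega^\infty}(K_1)\sm\A_{\omega^\infty}(K_2)\cong\A_{\omega^\infty}(K).
\]
These commute with the completion maps.
\end{pr}

\begin{proof}
Equip products of groups with product weights. The hypothesis of Lemma \ref{functor}(B) holds for multiplication, inversion, the diagonal map and the map to a point. In case (B) it also holds for the bijection $K_1\times K_2\to K$, for its inverse, and for conjugation, since $\omega(fgf^{-1})\le\omega(f)\omega(g)\omega(f^{-1})\preceq\omega(f)\omega(g)$.

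By Lemma \ref{functor}(B,C), these maps induce the Hopf operations, the action and the required isomorphism of locally convex spaces, both before and after completion. The remaining algebraic assertions are identities between continuous multilinear maps, so they can be checked on delta functions. There they are group identities; for example,
\[
(\delta_g\otimes\delta_f)(\delta_{g'}\otimes\delta_{f'})=\delta_{gfg'f^{-1}}\otimes\delta_{ff'}\longmapsto\delta_{gf}\,\delta_{g'f'}.
\]
Finally, parts (A) and (C) of Lemma \ref{functor} give
$\|ab\|_{\omega^j}\le\|a\otimes b\|_{\omega^j\times\omega^j}\le\|a\|_{\omega^j}\|b\|_{\omega^j}$.
\end{proof}

\subsection*{One-dimensional factors}
Consider the weights $\sigma_w(t)=\exp(|t|^{1/w})$, $w\in\mathbb N$, and $\sigma_\infty(t)=1+|t|$ on the group $\C$. For $s\ge0$ put
\[
\fr A_s=\Bigl\{a=\sum_{k\ge0}a_kx^k : \|a\|_{r,s}=\sum_{k\ge0}|a_k|\frac{r^k}{k!^s}<\infty\ \text{ for all } r>0\Bigr\}.
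\]
In particular, $\fr A_0=\cO(\C)$. The following is \cite[Lemma 6.2]{ArS}.

\begin{lm}\label{onedim}
There are isomorphisms of Hopf $\ptn$-algebras $\A_{\sigma_\infty^\infty}(\C)\cong\C[[x]]$ and $\A_{\sigma_w^\infty}(\C)\cong\fr A_{w-1}$, where $x$ is primitive.
\end{lm}

\begin{proof}
Let $x\in\A(\C)$ be the primitive element $f\mapsto f'(0)$, so that $\langle x^k,f\rangle=f^{(k)}(0)$. Identify $a\in\A(\C)$ with the series $\sum a_kx^k$, where $a_k=\langle a,t^k\rangle/k!$. Then $\langle a,f\rangle=\sum a_kf^{(k)}(0)$. Polynomials are dense in $\C[[x]]$ and in $\fr A_{w-1}$, so it suffices to compare the seminorms.

By Liouville's theorem, the entire functions that are $O(\sigma_\infty^j)$ are the polynomials of degree at most $j$. Hence $\|a\|_{\sigma_\infty^j}$ is equivalent to $\max_{k\le j}|a_k|$.

Let $w$ be finite. Cauchy's inequality on the circle $|t|=k^w$ gives
$\|x^k\|_{\sigma_w^j}\le k!\,k^{-kw}e^{jk}\le e^{jk}/k!^{w-1}$.
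Thus $\|a\|_{\sigma_w^j}\le\|a\|_{e^j,w-1}$. Conversely, take $u=j|t|^{1/w}/w$ in the inequality $u^k\le k!\,e^u$ and raise it to the power $w$. We get $|t|^k\le k!^w(w/j)^{kw}\sigma_w(t)^j$, whence
$|a_k|\le k!^{w-1}(w/j)^{kw}\|a\|_{\sigma_w^j}$.
Thus $\|a\|_{r,w-1}\le2\|a\|_{\sigma_w^j}$ as soon as $r(w/j)^w\le1/2$.
\end{proof}

\section{Decomposition of the maximal exponentially distorted weight}\label{s:weight}

This section contains the main step, Theorem \ref{weight}.

Fix a Hermitian norm on each Lie algebra that occurs. For a connected complex Lie group $K$, let $|g|_K$ be the least $k$ such that $g=\exp y_1\cdots\exp y_k$ with all $\|y_j\|\le1$. Then $2^{|g|_K}$ is a symmetric weight. It is \emph{maximal}: every weight $\omega$ satisfies $\omega(g)\preceq2^{|g|_K}$, because $\omega$ is bounded on the image of the unit ball under $\exp$. Since $|\exp y|_K\le1+\|y\|$, it follows that
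\begin{equation}\label{trivial}
\omega(\exp ty)\preceq e^{|t|}\qquad(t\in\C)
\end{equation}
for every fixed $y$. A weight $\omega$ on a group containing $K$ as a closed subgroup is \emph{exponentially distorted on $K$} if $\omega(g)\preceq1+|g|_K$ for $g\in K$.

\subsection*{Two estimates by scaling}
We denote the lower central series of a Lie algebra $\fr h$ by $\fr h^1=\fr h$, $\fr h^{w+1}=[\fr h,\fr h^w]$.

\begin{lm}\label{upper}
Let $\fr h$ be a nilpotent subalgebra of the Lie algebra of $K$, and let $y\in\fr h^w$. Then every weight $\omega$ on $K$ satisfies $\omega(\exp ty)\preceq\sigma_w(t)$.
\end{lm}

\begin{proof}
Choose a basis $(y_j)$ of $\fr h$. Let $\fr f$ be the free nilpotent Lie algebra of the same class as $\fr h$ on generators $(Y_j)$, and let $\Phi$ be its simply connected group. Under $Y_j\mapsto y_j$, the element $y$ is the image of some $Y\in\fr f$ that is homogeneous of degree $w$. Since the $Y_j$ generate $\fr f$, the subgroups $\exp\C Y_j$ generate $\Phi$. So we can fix a factorization
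\[
\exp Y=\exp(c_1Y_{j_1})\cdots\exp(c_rY_{j_r}).
\]
For each $s\in\C$, the homomorphism $Y_j\mapsto sy_j$ integrates to a homomorphism $\Phi\to K$. Applying it, we obtain
\[
\exp(s^wy)=\exp(sc_1y_{j_1})\cdots\exp(sc_ry_{j_r}).
\]
Take $s$ with $s^w=t$ and apply \eqref{trivial} to each factor.
\end{proof}

\begin{lm}\label{lower}
If $K$ is simply connected and nilpotent of class at most $w$, then there is $C$ such that $\|\log g\|\le C|g|_K^w$ for all $g\in K$.
\end{lm}

\begin{proof}
Let $g=\exp y_1\cdots\exp y_k$, where $k\ge1$ and $\|y_j\|\le1$. By the Baker--Campbell--Hausdorff formula,
\[
P(s)=\log(\exp sy_1\cdots\exp sy_k)
\]
is a polynomial in $s\in\C$ of degree at most $w$. For $|s|\le1/k$, the product lies in the closed unit ball of the left-invariant Riemannian metric defined by the norm. This ball is compact, so $\|P(s)\|\le C_0$ there, with $C_0$ independent of $g$ and $k$. By Cauchy's inequality, the coefficient of $s^j$ in $P$ has norm at most $C_0k^j$. Hence $\|\log g\|=\|P(1)\|\le(w+1)C_0k^w$.
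\end{proof}

\subsection*{Adapted coordinates}
From now on, $G$ is a connected complex Lie group that is \emph{linear}, that is, has a faithful finite-dimensional holomorphic representation. By \cite[Theorem 16.3.7]{HN}, $G=B\rtimes L$, where $B$ is simply connected and solvable and $L$ is the complexification of a compact connected group. Fix such a decomposition, and denote Lie algebras by the corresponding gothic letters.

Let $\fr r$ be the solvable radical of $\fr g$. The \emph{nilpotent radical} $\fr n=[\fr g,\fr r]$ annihilates every finite-dimensional simple $\fr g$-module \cite[Chapter I, \S\,5.3]{Bo}. Hence it acts by nilpotent operators on every finite-dimensional $\fr g$-module. Since $\fr b$ is a solvable ideal and $\fr l$ is reductive, we have $[\fr g,\fr b]\subset\fr n\subset\fr b$.

The \emph{exponential radical} $\fr e$ is the smallest ideal such that $\fr g/\fr e$ is a direct sum of a nilpotent and a semisimple algebra. We claim that it is the last term $\fr j$ of the series
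\[
\fr b\supset[\fr g,\fr b]\supset[\fr g,[\fr g,\fr b]]\supset\cdots.
\]
Indeed, in any quotient of this kind, the image of $\fr b$ lies in the nilpotent summand, so the image of $\fr j$ is zero. On the other hand, $\fr l$ acts on $\fr b/\fr j$ both nilpotently and completely reducibly, hence trivially. So $\fr g/\fr j=(\fr b/\fr j)\oplus\fr l$ is itself a quotient of this kind. We conclude that
\begin{equation}\label{rad}
[\fr g,\fr e]=\fr e,\qquad[\fr l,\fr b]\subset\fr e,\qquad\fr b/\fr e\ \text{ is nilpotent}.
\end{equation}

Let $E$ and $N$ be the integral subgroups corresponding to $\fr e$ and $\fr n$. Fix a normal integral subgroup $N'$ with $E\subset N'\subset N$. As an integral subgroup of $B$, it is closed and simply connected. By \eqref{rad}, the simply connected group $Q=B/N'$ is nilpotent, and $L$ acts on it trivially. Thus the formulas $\tau(bl)=bN'$ and $\lambda(bl)=l$ define homomorphisms $\tau\colon G\to Q$ and $\lambda\colon G\to L$. Put $p=\dim N'$ and $n=\dim B+1$, and let $m$ be the nilpotency class of $Q$.

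Let $\fr h$ be a Cartan subalgebra of $\fr b$. It is nilpotent, and its image in $\fr q$ is a Cartan subalgebra \cite[Chapter VII, \S\,2.1]{Bo}, hence all of $\fr q$. Therefore $\fr h^w$ maps onto $\fr q^w$. Choose a basis $e_1,\dots,e_{n-1}$ of $\fr b$ as follows.
\begin{itemize}
\item Start with a basis $e_1,\dots,e_p$ of $\fr n'$ that runs through its lower central series, beginning with the deepest term. Put $w_i=\infty$ for $i\le p$.
\item For $w=m,m-1,\dots,1$ in turn, append elements of $\fr h^w$ that map to a basis of $\fr q^w/\fr q^{w+1}$. Put $w_i=w$ for these elements.
\end{itemize}
The span $\fr g_i$ of $e_1,\dots,e_i$ satisfies $[\fr g_i,\fr g_i]\subset\fr g_{i-1}$, so $\fr g_i=\fr g_{i-1}\rtimes\C e_i$. Put $F_i=\exp\C e_i$ for $i<n$, $F_n=L$, $G_0=\{1\}$ and $G_i=F_1\cdots F_i$. Since $B$ is simply connected, $F_i\cong\C$ for $i<n$, and
\begin{equation}\label{chain}
G_i=G_{i-1}\rtimes F_i,\qquad G_p=N',\qquad G_{n-1}=B,\qquad G_n=G.
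\end{equation}
Define symmetric weights $\omega_i$ on $F_i$ and a function $\upsilon$ on $G$ by
\begin{gather*}
\omega_i(\exp te_i)=\sigma_{w_i}(t)\quad(i<n),\qquad\omega_n(l)=2^{|l|_L},\\
\upsilon(f_1\cdots f_n)=\omega_1(f_1)\cdots\omega_n(f_n)\qquad(f_i\in F_i).
\end{gather*}

\subsection*{The maximal weight}
The next theorem replaces \cite[Theorem 2.3]{ArL} and \cite[Theorem 4.4]{ArS}.

\begin{thm}\label{weight}
\emph{(A)} Let $\omega$ be a weight on $G$ such that $\omega(\exp te_i)\preceq1+|t|$ for $i\le p$. Then $\omega\preceq\upsilon$. This applies, in particular, to every weight exponentially distorted on $N'$.

\emph{(B)} There is a weight on $G$ that is exponentially distorted on $N'$ and equivalent to $\upsilon$.
\end{thm}

\begin{proof}
(A) We have $\omega\preceq\omega_i$ on $F_i$: by hypothesis for $i\le p$, by Lemma \ref{upper} for $p<i<n$, and by the maximality of $\omega_n$ for $i=n$. Multiply these estimates. The last assertion follows from $|\exp te_i|_{N'}\le1+\|te_i\|$.

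(B) Take a faithful finite-dimensional holomorphic representation $\rho$ of $G$ and an operator norm, and consider the weight
\begin{equation}\label{omega0}
\omega(g)=\max(1,\|\rho(g)\|)\cdot2^{|\tau(g)|_Q}\cdot2^{|\lambda(g)|_L}.
\end{equation}
For $y\in\fr n'$ the operator $d\rho(y)$ is nilpotent. So $\rho(\exp y)$ is a fixed polynomial in $d\rho(y)$, and $d\rho(y)=\log\rho(\exp y)$ is a fixed polynomial in $\rho(\exp y)$. Since $d\rho$ is injective,
\begin{equation}\label{onN}
\omega(\exp y)\simeq1+\|y\|\qquad(y\in\fr n').
\end{equation}
By Lemma \ref{lower}, $\omega$ is exponentially distorted on $N'$. So $\omega\preceq\upsilon$ by (A).

To prove the converse, we first estimate the last coordinate. We claim that
\begin{equation}\label{last}
\omega_i(f)\preceq\omega(gf)\qquad(g\in G_{i-1},\ f\in F_i).
\end{equation}
For $i=n$ this is clear, since $\lambda(gf)=f$. For $i<n$ write $f=\exp te_i$.

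If $i\le p$, then $gf=\exp y$ for some $y\in\fr g_i$. Passing to $G_i/G_{i-1}\cong\C$, we see that $t$ is the $e_i$-coordinate of $y$. So \eqref{last} follows from \eqref{onN}.

If $p<i<n$, put $w=w_i$ and let $h$ be the image of $gf$ in the group $K=Q/\exp\fr q^{w+1}$, which has class $w$. Among $e_1,\dots,e_i$, those with $w_j>w$ vanish in $\fr k$, and the others become central and linearly independent. Thus $t$ is one of the coordinates of $\log h$. By Lemma \ref{lower}, $|t|\le C|h|_K^w$. Using the maximality of $2^{|\cdot|_Q}$ among the weights on $Q$, we get
\[
\omega_i(f)\preceq2^{|h|_K}\preceq2^{|\tau(gf)|_Q}\le\omega(gf).
\]
This proves \eqref{last}.

Now we delete the last coordinate. We know that $\omega(f^{-1})\preceq\omega_i(f^{-1})=\omega_i(f)$, so \eqref{last} gives
\[
\omega(g)\le\omega(gf)\,\omega(f^{-1})\preceq\omega(gf).
\]
If $\upsilon\preceq\omega$ on $G_{i-1}$, it follows that
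\[
\upsilon(gf)=\upsilon(g)\,\omega_i(f)\preceq\omega(g)\,\omega_i(f)\preceq\omega(gf),
\]
that is, $\upsilon\preceq\omega$ on $G_i$. By induction, $\upsilon\preceq\omega$ on $G$.
\end{proof}

Thus there is a weight $\om$ that is maximal among the weights exponentially distorted on $N'$, and every such maximal weight is equivalent to $\upsilon$. The weight $g\mapsto\om(g^{-1})$ is also exponentially distorted on $N'$. Hence $\om(g^{-1})\preceq\om(g)$, and Proposition \ref{smash}(A) applies to $\om$.

\section{Universal algebras}\label{s:univ}

In this section we determine which submultiplicative seminorms are continuous on $\A_{\om^\infty}(G)$. This identifies the two envelopes.

\subsection*{Nilpotent elements}
Let $\theta$ be a Lie algebra homomorphism from $\fr g$ to a Banach algebra $A$. Denote by $A_0$ the unital subalgebra generated by $\theta(\fr g)$. Call $y\in\fr g$ \emph{$\theta$-nilpotent} if $\theta(y)$ is nilpotent. The following lemma is assembled from classical arguments. For semisimple $\fr k$ it gives Taylor's theorem \cite{Ta} that $\theta(\fr k)$ generates a finite-dimensional algebra.

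\begin{lm}\label{nil}
Let $\fr k$ be a subalgebra of $\fr g$.

\emph{(A)} An ideal $\fr j$ of $\fr k$ with $[\fr k,\fr j]=\fr j$ is spanned by $\theta$-nilpotent elements.

\emph{(B)} If $\fr k$ is spanned by $\theta$-nilpotent elements, then $\theta(\fr k)$ generates a finite-dimensional algebra. If, in addition, $\fr k$ is solvable, then there is $r$ such that every product of $r$ elements of $\theta(\fr k)$ is zero.
\end{lm}

\begin{proof}
(A) Let $\fr m$ be the span of the $\theta$-nilpotent elements of $\fr j$, and let $h\in\fr k$. Since $\theta(e^{t\ad h}y)=e^{t\theta(h)}\theta(y)e^{-t\theta(h)}$, the space $\fr m$ is invariant under $e^{t\ad h}$, hence under $\ad h$.

Let $y\in\fr j$ be a generalized eigenvector of $\ad h$ with eigenvalue $\mu\ne0$. By the Leibniz rule, $\theta(y)^k$ is annihilated by a power of $\ad\theta(h)-k\mu$. This operator on $A$ is invertible for large $k$, because $\ad\theta(h)$ is bounded. So $y\in\fr m$.

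Therefore every $h\in\fr k$ acts nilpotently on $\fr j/\fr m$. Engel's theorem and the equality $[\fr k,\fr j]=\fr j$ force $\fr j/\fr m=0$.

(B) Choose a basis of $\fr k$ consisting of $\theta$-nilpotent elements. The unital algebra $D$ generated by $\theta(\fr k)$ is spanned by the images of the ordered monomials in this basis, and only finitely many of these are nonzero. If $\fr k$ is solvable, then by Lie's theorem it acts on $D$ by triangular matrices under left multiplication. The diagonal entries are linear functionals on $\fr k$ that vanish on the basis, so they are zero. Take $r=\dim D$.
\end{proof}

Part (B) of the next proposition is due to Aristov \cite{ArP}. For sufficiency we follow his argument, with the standard identity in place of Regev's theorem. For necessity we use Amitsur's dimension count \cite{Am} and Kaplansky's theorem \cite{Ka}, which says that a primitive PI-algebra is simple and finite-dimensional over its centre.

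\begin{pr}\label{PI}
\emph{(A)} All elements of $\fr e$ are $\theta$-nilpotent.

\emph{(B)} $A_0$ is a \emph{PI}-algebra if and only if all elements of $\fr n$ are $\theta$-nilpotent.
\end{pr}

\begin{proof}
(A) By \eqref{rad} and Lemma \ref{nil}(A), $\fr e$ is spanned by $\theta$-nilpotent elements. Since $\fr e$ is solvable, Lemma \ref{nil}(B) applies.

(B) Suppose that $A_0$ is a PI-algebra. Note first that, in an algebra of at most countable dimension, an element $a$ is nilpotent if $a-\mu$ is invertible for all $\mu\in\C\setminus\{0\}$. Indeed, the uncountably many inverses are linearly dependent. Clearing denominators shows that $a$ is algebraic, and its minimal polynomial has no nonzero root.

In particular, a field of at most countable dimension over $\C$ equals $\C$. Since $A_0$ is finitely generated, Kaplansky's theorem now shows that its simple modules are finite-dimensional. They are therefore annihilated by $\theta(\fr n)$, so $\theta(\fr n)$ lies in the Jacobson radical of $A_0$. Thus $\theta(y)-\mu$ is invertible in $A_0$ for $y\in\fr n$ and $\mu\ne0$, and so $\theta(y)$ is nilpotent.

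Conversely, suppose that all elements of $\fr n$ are $\theta$-nilpotent, and take $r$ from Lemma \ref{nil}(B). Since $\fr n$ is an ideal, $I=\theta(\fr n)A_0=A_0\theta(\fr n)$ is an ideal of $A_0$ with $I^r=0$. The elements of $\theta(\fr r)$ are central modulo $I$. A Levi subalgebra $\fr s$ satisfies $[\fr s,\fr s]=\fr s$, so by Lemma \ref{nil} its image generates a unital algebra of finite dimension $k$. Hence $A_0/I$ is spanned by $k$ elements over its centre. It therefore satisfies the alternating multilinear identity
\[
S=\sum_{\sigma}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(k+1)},
\]
and $A_0$ satisfies $S^r$.
\end{proof}

\subsection*{Envelopes}
Let $\nu$ be a continuous submultiplicative seminorm on $\A(G)$, and let $A$ be the corresponding Banach algebra. The map $\pi\colon G\to A$ that sends $g$ to the image of $\delta_g$ is multiplicative. It is weakly holomorphic, hence holomorphic. Its differential $\theta_\nu\colon\fr g\to A$ satisfies $\pi(\exp y)=e^{\theta_\nu(y)}$. Since $G$ is connected, the closure of $A_0$ contains $\pi(G)$, so $A_0$ is dense in $A$. In particular, $A$ is a PI-algebra if and only if $A_0$ is. Part (B) below is from \cite[Theorem 5.12]{ArS}.

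\begin{thm}\label{env}
\emph{(A)} $\A_{\om^\infty}(G)$ is the completion of $\A(G)$ with respect to those continuous submultiplicative seminorms $\nu$ for which all elements of $\fr n'$ are $\theta_\nu$-nilpotent.

\emph{(B)} This completion is $\widehat\A(G)$ if $N'=E$, and $\widehat\A(G)^{\mathrm{PI}}$ if $N'=N$.
\end{thm}

\begin{proof}
(A) Let $\nu=\|\cdot\|_{\om^j}$ and $y\in\fr n'$. The entire function $t\mapsto e^{t\theta_\nu(y)}$ has norm at most $\om(\exp ty)^j\preceq1+|t|$. By Liouville's theorem it is a polynomial, so $\theta_\nu(y)$ is nilpotent. Thus the seminorms defining $\A_{\om^\infty}(G)$ belong to the stated family.

Conversely, let $\nu$ belong to the family. Then $e^{t\theta_\nu(e_i)}$ is a polynomial in $t$ for $i\le p$. So Theorem \ref{weight}(A) applies to the weight $g\mapsto\max(1,\nu(\delta_g))$ and gives $\nu(\delta_g)\le C\om(g)^j$ for some $C$ and $j$. By Lemma \ref{functor}(A), $\nu\le C\|\cdot\|_{\om^j}$.

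(B) Combine (A) with Proposition \ref{PI}.
\end{proof}

\section{Decomposition into iterated smash products}\label{s:main}

We can now prove Aristov's theorems. Iterated products are bracketed from the left: $A_1\sm A_2\sm A_3$ means $(A_1\sm A_2)\sm A_3$.

\subsection*{The general case}

\begin{thm}\label{main}
Let $G=B\rtimes L$ be a connected linear complex Lie group, decomposed as above. Let $N'$ be a normal integral subgroup with $E\subset N'\subset N$, and let $\om$ be maximal among the weights exponentially distorted on $N'$. Then the decomposition \eqref{chain} of $G$ into an iterated semidirect product has the following properties.

\emph{(A)} There is a commutative diagram of Hopf $\ptn$-algebras
\[
\xymatrix{
\A(F_1)\sm\cdots\sm\A(F_n)\ar[r]^-{\cong}\ar[d]&\A(G)\ar[d]\\
\A_{\omega_1^\infty}(F_1)\sm\cdots\sm\A_{\omega_n^\infty}(F_n)\ar[r]^-{\cong}&\A_{\om^\infty}(G).
}
\]
The horizontal isomorphisms are induced by multiplication in $G$, and the vertical arrows by the completion maps.

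\emph{(B)} Each $\sm$ in the lower row can be replaced by $\#_{\mathsf{AM}}$.

\emph{(C)} Let $p=\dim N'$, let $\fr q$ be the Lie algebra of $B/N'$, and let $m$ be its nilpotency class. The factors in the lower row are, in order:
\begin{itemize}
\item $p$ copies of $\C[[x]]$;
\item $\dim(\fr q^w/\fr q^{w+1})$ copies of $\fr A_{w-1}$, for $w=m,m-1,\dots,1$;
\item the algebra $\widehat\A(L)$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{weight}, $\om\simeq\upsilon$. Hence $\om\simeq\omega_i$ on $F_i$, and $\om(gf)\simeq\om(g)\om(f)$ for $g\in G_{i-1}$, $f\in F_i$. Proposition \ref{smash}(B) gives
\[
\A(G_{i-1})\sm\A(F_i)\cong\A(G_i),\qquad
\A_{\om^\infty}(G_{i-1})\sm\A_{\omega_i^\infty}(F_i)\cong\A_{\om^\infty}(G_i),
\]
compatibly with the completion maps. Induction on $i$ proves (A). Each partial product $\A_{\om^\infty}(G_i)$ is an Arens--Michael algebra by Proposition \ref{smash}(A), which proves (B). The first $n-1$ factors in (C) are given by Lemma \ref{onedim}. The last one is given by Theorem \ref{env}(B) applied to $L$, whose nilpotent radical is trivial.
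\end{proof}

\subsection*{The two envelopes}

\begin{thm}\label{extreme}
Let $G$ be a connected linear complex Lie group. All the conclusions of Theorem \ref{main} hold for $\widehat\A(G)$ with $N'=E$, and for $\widehat\A(G)^{\mathrm{PI}}$ with $N'=N$. In the second case,
\[
\widehat\A(G)^{\mathrm{PI}}\cong
\underbrace{\C[[x]]\sm\cdots\sm\C[[x]]}_{\dim N}\sm
\underbrace{\cO(\C)\sm\cdots\sm\cO(\C)}_{\dim B-\dim N}\sm\widehat\A(L).
\]
\end{thm}

\begin{proof}
Apply Theorems \ref{env}(B) and \ref{main}. If $N'=N$, then $\fr q$ is abelian, since $[\fr b,\fr b]\subset\fr n$.
\end{proof}

\begin{rem}
The passage to connected groups that are not linear is a separate matter, and here we have nothing to add to \cite{ArS}. Let $G$ be any connected complex Lie group, and let $\Lambda$ be the common kernel of its finite-dimensional holomorphic representations. The group $G/\Lambda$ is linear. By \cite[Theorem 2.2]{ArE}, every holomorphic homomorphism from $G$ to the group of invertible elements of a Banach algebra is trivial on $\Lambda$. Such homomorphisms correspond bijectively to continuous homomorphisms of $\A(G)$ into that algebra \cite{Li}. Hence $\A(G)$ and $\A(G/\Lambda)$ have the same envelopes of both kinds, and Theorem \ref{extreme} for $G/\Lambda$ describes them.
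\end{rem}

We end with an example that has an intermediate subgroup.

\begin{exm}
Let $G$ be the simply connected group whose Lie algebra has a basis $e_1,\dots,e_4$ with nonzero brackets $[e_4,e_3]=e_2$ and $[e_4,e_2]=e_1$. Then $L$ and $E$ are trivial, and $\fr n=\C e_1+\C e_2$. The possible ideals $\fr n'$ are $0$, $\C e_1$ and $\fr n$. They give, respectively,
\begin{gather*}
\widehat\A(G)\cong\fr A_2\sm\fr A_1\sm\cO(\C)\sm\cO(\C),\\
\A_{\om^\infty}(G)\cong\C[[x]]\sm\fr A_1\sm\cO(\C)\sm\cO(\C),\\
\widehat\A(G)^{\mathrm{PI}}\cong\C[[x]]\sm\C[[x]]\sm\cO(\C)\sm\cO(\C).
\end{gather*}
\end{exm}

\begin{thebibliography}{99}

\bibitem{Ak} S.\,S. Akbarov, \emph{Holomorphic functions of exponential type and duality for Stein groups with algebraic connected component of identity}, J. Math. Sci. 162:4 (2009), 459--586.

\bibitem{Am} S.\,A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. 7 (1956), 35--48.

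\bibitem{ArN} O.\,Yu. Aristov, \emph{Arens--Michael envelopes of nilpotent Lie algebras, holomorphic functions of exponential type, and homological epimorphisms}, arXiv:1810.13213.

\bibitem{ArE} O.\,Yu. Aristov, \emph{Holomorphic functions of exponential type on connected complex Lie groups}, J. Lie Theory 29:4 (2019), 1045--1070.

\bibitem{ArP} O.\,Yu. Aristov, \emph{When a completion of the universal enveloping algebra is a Banach PI-algebra?}, arXiv:2204.07393.

\bibitem{ArL} O.\,Yu. Aristov, \emph{Length functions exponentially distorted on subgroups of complex Lie groups}, European J. Math. 9 (2023), 60.

\bibitem{ArS} O.\,Yu. Aristov, \emph{Decomposition of the algebra of analytic functionals on a connected complex Lie group and its completions into iterated analytic smash products} (Russian), Algebra i Analiz 36:4 (2024), 1--37; arXiv:2209.04192.

\bibitem{ArU} O.\,Yu. Aristov, \emph{The Arens--Michael envelope of a solvable Lie algebra is a homological epimorphism}, arXiv:2404.19433.

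\bibitem{ArH} O.\,Yu. Aristov, \emph{Algebras of analytic functionals and homological epimorphisms} (Russian), arXiv:2503.02474.

\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 1--3 and 7--9, Springer, 1989 and 2005.

\bibitem{Br} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, arXiv:0704.0095.

\bibitem{Co} Y. de Cornulier, \emph{Dimension of asymptotic cones of Lie groups}, J. Topology 1 (2008), 342--361.

\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{HN} J. Hilgert, K.-H. Neeb, \emph{Structure and geometry of Lie groups}, Springer, 2012.

\bibitem{Ka} I. Kaplansky, \emph{Rings with a polynomial identity}, Bull. Amer. Math. Soc. 54 (1948), 575--580.

\bibitem{Li} G.\,L. Litvinov, \emph{Group algebras of analytic functionals and their representations} (Russian), Dokl. Akad. Nauk SSSR 190 (1970).

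\bibitem{Pi} A.\,Yu. Pirkovskii, \emph{Arens--Michael enveloping algebras and analytic smash products}, Proc. Amer. Math. Soc. 134 (2006), 2621--2631.

\bibitem{Ta} J.\,L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. 9 (1972), 183--252.

\bibitem{Tr} F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
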